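\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ii}{\mathrm i}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Clustered boundary interfaces]{Clustered boundary interfaces for an inhomogeneous Allen--Cahn equation at resonance and in higher dimensions}
\author{Claude}
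\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem
$$\e^2\Delta u+V(y)(1-u^2)u=0\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega,$$
in a smooth bounded domain of $\R^d$ whose boundary has positive generalized mean curvature. For $d=2$, Duan, Wei and Yang found solutions with $N$ interfaces near $\partial\Omega$ along a non-resonant sequence $\e_i\to0$. We prove that such solutions exist for every $N$ and every small $\e$, with no further hypothesis, and that they agree with the formal solution to all orders. In any dimension we obtain them for all $\e$ outside a set whose measure in $(0,\e)$ is smaller than every power of $\e$, and we find the asymptotics of their Morse index. For each $d\ge3$, an example shows that some values of $\e$ must be excluded if agreement to all orders is required.
\end{abstract}
\maketitle

\section{Introduction}

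The subject of this paper is the Neumann problem
\begin{equation}\label{P}
\e^2\Delta u+V(y)(1-u^2)u=0\quad\text{in }\Omega,\qquad \frac{\partial u}{\partial\nu}=0\quad\text{on }\Sigma:=\partial\Omega .
\end{equation}
Here $\Omega\subset\R^d$, $d\geq2$, is a smooth bounded domain with outer normal $\nu$, the function $V\in C^\infty(\overline\Omega)$ is positive, and $\e>0$ is small. The interfaces of a solution are the components of its zero set.

For \emph{interior interfaces} of \eqref{P} we refer to Nakashima \cite{Na}, Du and Gui \cite{DG}, and Yang and Yang \cite{YY}. Del Pino, Kowalczyk and Wei \cite{DKW} showed that clusters of interfaces are governed by a Toda system. Near a closed minimal hypersurface this system is resonant, and clusters were constructed in \cite{DKWY} along a sequence $\e_i\to0$. In an isoparametric setting, where the equation becomes an ODE, Henry and Petean \cite{HP} obtained them for all small $\e$.

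For \emph{boundary interfaces} and $V\equiv1$, Malchiodi, Ni and Wei \cite{MNW} found radial solutions in a ball with any number of layers. Malchiodi and Wei \cite{MW} found a single layer in any strictly mean convex domain, along a sequence $\e_i\to0$. Li, Parise and Sarnataro \cite{LPS} recently proved that these solutions have unbounded Morse index. The work closest to ours is that of Duan, Wei and Yang \cite{DWY}. Write points near $\Sigma$ as $y=\theta-t\nu(\theta)$ with $\theta\in\Sigma$, and let $k_\Sigma$ be the sum of the principal curvatures (positive for a ball). Under the condition
\begin{equation}\label{H}
\cH(\theta):=k_\Sigma(\theta)-\frac{V_t(0,\theta)}{2V(0,\theta)}>0\quad\text{on }\Sigma,
\end{equation}
they obtained $N$ boundary layers for $d=2$, along a sequence $\e_i\to0$ that avoids resonance.

We remove the restriction on $\e$ in the plane, and we treat all dimensions. Let $H(x)=\tanh(x/\sqrt2)$, and let $O(\e^\infty)$ mean $O(\e^M)$ for every $M$. Proposition \ref{formal} provides a \emph{formal solution} $u^*=u^*_\e$ with $N$ layers. It solves \eqref{P} up to $O(\e^\infty)$ and is determined up to $O(\e^\infty)$.

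\begin{theorem}\label{T1}
Let $d=2$, assume \eqref{H}, and let $N\ge1$. There is $\e_0>0$ such that for \textbf{every} $\e\in(0,\e_0)$ problem \eqref{P} has a solution $u_\e$ with
\begin{equation}\label{close}
\|u_\e-u_\e^*\|_{L^\infty(\Omega)}=O(\e^\infty).
\end{equation}
Its zero set consists of $N$ smooth graphs $t=\e f_j(\theta)$ over $\Sigma$. With $f_0=-f_1$ and $V=V(0,\theta)$,
\begin{equation}\label{fj}
f_j-f_{j-1}=\frac1{\sqrt{2V}}\ln\frac{12\sqrt{2V}}{(N+1-j)\,\e\,\cH}+O(\e|\ln\e|^C),\qquad j=1,\dots,N.
\end{equation}
Moreover $u_\e\to(-1)^N$ locally uniformly in $\Omega$, and near $\Sigma$
$$u_\e=\sum_{j=1}^N(-1)^jH\Big(\sqrt V\,\frac{t-\e f_j}\e\Big)+\frac{1+(-1)^N}2+o(1).$$
\end{theorem}

Let $\mathsf L_k$ be the Laguerre polynomials, with $\mathsf L_k(0)=1$, and let $0<\mu_1<\dots<\mu_N$ be the zeros of $\mathsf L_N+\mathsf L_{N-1}$.

\begin{theorem}\label{T2}
Let $d=n+1\ge2$, assume \eqref{H}, and let $N\ge1$. There is a set $\mathcal E$ with $|\mathcal E\cap(0,\e)|=O(\e^\infty)$ such that for all small $\e\notin\mathcal E$ problem \eqref{P} has a nondegenerate solution with all the properties in Theorem \ref{T1}. Its Morse index is
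$$(1+o(1))\,\frac{|B^n|}{(2\pi)^n}\,\e^{-n/2}\sum_{i=1}^N\mu_i^{n/2}\int_\Sigma\big(\sqrt{2V}\,\cH\big)^{n/2}d\sigma,$$
where $B^n$ is the unit ball of $\R^n$.
\end{theorem}

\begin{theorem}\label{T3}
Let $d\ge3$, $N=1$, and let $\Omega$ be the unit ball. There are a positive $V\in C^\infty(\overline\Omega)$ satisfying \eqref{H}, a number $M$ and a sequence $\e_i\to0$ such that for $\e=\e_i$ problem \eqref{P} has no solution with $\|u-u^*_\e\|_{L^\infty}\le\e^M$.
\end{theorem}

\begin{remark}
Thus Theorem \ref{T1}, as stated, holds exactly in dimension two. We do not know whether for $d\ge3$ and every small $\e$ there are solutions that satisfy \eqref{fj}, without the requirement \eqref{close}.

The error in \eqref{fj} improves the $O(\e^{1/2})$ of \cite{DWY}. The formula printed there has $V$ in place of $\sqrt V$ inside the logarithm. The power $1/2$ is forced by the invariance of \eqref{P} under $(\e,V)\mapsto(c\e,c^2V)$.
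\end{remark}

\begin{remark}
Theorem \ref{T2} follows the strategy of \cite{MM,MW}: one approximates to high order and shows that the small eigenvalues move monotonically with $\e$. For Theorem \ref{T1} we must also treat those $\e$ for which the linearized operator has a kernel. There we use the cubic terms of the reduced equations. Their coefficients form the Birkhoff twist matrix of a Toda chain in a constant field, with frequencies $\sqrt{\mu_i}$. (For the periodic Toda lattice the twist was computed in \cite{HK}.) Schmidt's theorem on simultaneous approximation shows that at most two frequencies resonate at once; this makes $\e_0$ ineffective for $N\ge3$. A $p$-adic computation shows that the principal minors of order one and two of the twist matrix never vanish. The Galois theory that we need adapts arguments of Schur \cite{Schur} and Coleman \cite{Co}; see also \cite{Ha}. Reduction modulo a prime was used to verify a twist condition, in another setting, in \cite{PP}.
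\end{remark}

The proofs are arranged as follows.
\begin{itemize}
\item[1.] Sections \ref{s2} and \ref{s3} introduce coordinates and construct $u^*$.
\item[2.] Section \ref{s4} locates the small eigenvalues and proves Theorem \ref{T2}.
\item[3.] Section \ref{s5} contains the arithmetic of the Toda system.
\item[4.] In Sections \ref{s6} and \ref{s7} we derive and solve the reduced equations, which proves Theorem \ref{T1}.
\item[5.] Section \ref{s8} proves Theorem \ref{T3}. Two one-dimensional lemmas are proved in the appendices.
\end{itemize}

\section{The problem in local coordinates}\label{s2}

In a collar of $\Sigma$ let $s$ be the distance to $\Sigma$ in the metric $V|dy|^2$, and let $\vartheta\in\Sigma$ be the foot point. Since $|\nabla s|^2=V$,
\begin{equation}\label{coord}
s=V^{1/2}t+\tfrac14V^{-1/2}V_t\,t^2+O(t^3),\qquad \vartheta=\theta+O(t^2),
\end{equation}
with coefficients evaluated at $(0,\theta)$. We use the coordinates $(s,\vartheta)$ and write $\theta$ for $\vartheta$. Put $V\,dy=J(s,\theta)\,ds\,dm(\theta)$ with $J(0,\cdot)=1$. Then
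$$|\nabla u|^2dy=(u_s^2+|\nabla_\theta u|_s^2)J\,ds\,dm,\qquad V^{-1}\Delta=\partial_s^2-\kappa\,\partial_s+\Delta_s .$$
Here $|\cdot|_s$ is the metric induced by $V|dy|^2$ on the level sets of $s$, the operator $\Delta_s$ is the corresponding weighted Laplacian on $\Sigma$, and $\kappa=-J_s/J=-V^{-1}\Delta s$. By \eqref{coord},
$$b(\theta):=\sqrt2\,\kappa(0,\theta)=\sqrt2\,V^{-1/2}\cH>0 .$$
We extend $b$ to a positive smooth function on $\overline\Omega$, independent of $s$ in the collar. With $x=s/\e$ and $F(u)=u-u^3$, the equation becomes $S(u)=0$, where
$$S(u):=\e^2V^{-1}\Delta u+F(u)=S^0(u)+\e^2\Delta_{\e x}u,\qquad S^0(u)=u_{xx}-\e\kappa(\e x,\theta)u_x+F(u).$$

\medskip\noindent\textbf{Notation.}
Set $\ell=|\ln\e|$ and
$$\la f,g\ra=\int_0^\infty fg\,dx,\qquad (f,g)=\e^{-1}\int_\Omega fg\,V\,dy .$$
For a family of functions on $[0,\infty)\times\Sigma$ we write $f=\cO(\e^\alpha)$ if, for each $m$, every derivative of $f$ of order $\geq0$ is bounded by $C\e^\alpha\ell^C(1+x)^{-m}$. The constant $C$ may depend on $m$ and on the derivative. For quantities independent of $x$ the last factor is dropped. Derivatives in the parameters $w,\zeta,z$ below are included. In the construction of $u^*$ and $Y_i$, and in Section \ref{s4}, we also include $\e\partial_\e$.

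These classes are stable under multiplication by $x$. A fixed cutoff in $s$ changes their elements by $\cO(\e^\infty)$, so we regard the elements as functions on $\Omega$ supported in the collar. A series with terms $\cO(\e^{\alpha_j})$, $\alpha_j\to\infty$, has an asymptotic sum by Borel's construction. All profiles and corrections below satisfy the Neumann condition at $x=0$.

\section{Approximate solutions}\label{s3}

\subsection{The Toda potential}
For $w\in\R^N$ put $w_0=-w_1$ and $(Dw)_k=w_{N+1-k}-w_{N-k}$, $1\le k\le N$. Let $c_k=k$ for $k<N$, $c_N=N/2$, and $\mathsf C=\operatorname{diag}(c_k)$. Define
$$W(w)=\sum_{k=1}^Nc_k\big(e^{-(Dw)_k}-1+(Dw)_k\big),\qquad A=\nabla^2W(0)=D^T\mathsf CD>0 .$$
Thus $\partial_jW=1-(N+1-j)e^{-(w_j-w_{j-1})}+(N-j)e^{-(w_{j+1}-w_j)}$. In terms of $y_k=w_{N-k}$, the equation $Aw=\mu w$ is the Laguerre recurrence
$$(k+1)y_{k+1}=(2k+1-\mu)y_k-ky_{k-1}\quad(0\le k<N),\qquad y_N=-y_{N-1}.$$
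So $y_k=y_0\mathsf L_k(\mu)$, and the eigenvalues of $A$ are simple and equal to $\mu_1,\dots,\mu_N$. We set $\gamma=\sqrt2/3$ and fix eigenvectors $\mathbf v_i$ with $\gamma|\mathbf v_i|^2=1$.

\subsection{The first approximation}
For $|w|\le1$ define $\xi_j=\xi_j^0(\theta)+w_j/\sqrt2$ by $\xi_0=-\xi_1$ and
\begin{equation}\label{xi}
e^{-\sqrt2(\xi_j-\xi_{j-1})}=\frac{(N+1-j)\,\e b}{24}\,e^{-(w_j-w_{j-1})},\qquad 1\le j\le N.
\end{equation}
As in \cite{DWY}, we use a profile that is even in $x$:
$$U(w)=(-1)^N+\sum_{j=1}^N(-1)^j\big[H(x-\xi_j)-H(x+\xi_j)\big],\qquad Z_j(w)=\partial_{w_j}U(w).$$
The following lemma is proved in Appendix \ref{aA}.

\begin{lemma}\label{inter}
For $U=U(w)$ and $Z_j=Z_j(w)$ we have
\begin{gather*}
S^0(U)=\cO(\e),\qquad \la S^0(U),Z_j\ra=\e\gamma b\,\partial_jW(w)+\cO(\e^2),\\
\la Z_j,Z_k\ra=\gamma\delta_{jk}+\cO(\e),\qquad \la\nabla_{w,\theta}Z_j,Z_k\ra=\cO(\e).
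\end{gather*}
\end{lemma}

Differentiating $U_{xx}+F(U)=\cO(\e)$ in $w$ gives
\begin{equation}\label{dZ}
(\partial_x^2+F'(U))Z_j=\cO(\e),\qquad(\partial_x^2+F'(U))\partial_{w_k}Z_j=6UZ_jZ_k+\cO(\e).
\end{equation}
Integrating by parts, we get $\la UZ_jZ_k,Z_l\ra=\cO(\e)$ and, for any $\psi=\cO(\e)$,
\begin{equation}\label{key}
S^0(U(w)+\psi)=\cO(\e),\qquad\la S^0(U(w)+\psi),Z_j(w)\ra=\e\gamma b\,\partial_jW(w)+\cO(\e^2).
\end{equation}
From now on $U$ and $Z=(Z_1,\dots,Z_N)$ without an argument are taken at $w=0$, and $L_0=\partial_x^2+F'(U)$. The next lemma is proved in Appendix \ref{aB}.

\begin{lemma}\label{fibre}
For $\psi\in H^1(0,\infty)$,
\begin{equation}\label{coer}
\int_0^\infty\big(\psi_x^2-F'(U)\psi^2\big)dx\ge c\|\psi\|_{H^1}^2-C|\la\psi,Z\ra|^2 .
\end{equation}
For $f=\cO(\e^\alpha)$ there is a unique $\psi=\cG f\in H^2(0,\infty)$ with $\psi_x(0)=0$, $\la\psi,Z\ra=0$ and $L_0\psi-f\in\operatorname{span}\{Z_j\}$. It satisfies
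$$\cG f=\cO(\e^\alpha),\qquad L_0\cG f=f-\gamma^{-1}\la f,Z\ra\cdot Z+\cO(\e^{\alpha+1}).$$
\end{lemma}

\subsection{Approximation to all orders}
\begin{proposition}\label{formal}
\textup{(a)} There is $u^*=U+\cO(\e)$ with $S(u^*)=\cO(\e^\infty)$.

\textup{(b)} If $u=U+\cO(\e)$ and $S(u)=\cO(\e^m)$ for an integer $m\ge2$, then $u-u^*=\cO(\e^{m-1})$.

\textup{(c)} Let $L=S'(u^*)$. There are $Y_i=\mathbf v_i\cdot Z+\cO(\e)$ with
\begin{equation}\label{Y}
LY_i=\e b\mu_iY_i+\cO(\e^2),\qquad\la Y_i,Y_j\ra=\delta_{ij}+\cO(\e),\qquad\la\nabla_\theta Y_i,Y_j\ra=\cO(\e).
\end{equation}
\end{proposition}

\begin{proof}
Since $\nabla W(0)=0$, the function $U-\cG S(U)$ has error $\cO(\e^2)$. Let $u=U+\cO(\e)$ be any function with $S(u)=\cO(\e^2)$. Differentiating \eqref{key} at $w=0$ gives
\begin{equation}\label{LZ}
S'(u)Z_k=\cO(\e),\qquad\la S'(u)Z_k,Z_j\ra=\e\gamma bA_{jk}+\cO(\e^2).
\end{equation}
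Let $j\ge1$, $a(\theta)=\cO(\e^j)$ and $\chi=\cO(\e^{j+1})$. By \eqref{dZ} and \eqref{LZ}, the difference $\delta S=S(u+a\cdot Z+\chi)-S(u)$ satisfies
\begin{equation}\label{step}
\delta S=\cO(\e^{j+1}),\qquad\la\delta S,Z\ra=\e\gamma bAa+\cO(\e^{j+2}).
\end{equation}
If $S(u)=\cO(\e^{j+1})$, choose $a$ so that $\la S(u+a\cdot Z),Z\ra=\cO(\e^{j+2})$, and then take $\chi=-\cG S(u+a\cdot Z)$. The new error is $\cO(\e^{j+2})$. Induction and asymptotic summation give (a).

For (b), suppose that $u-u^*=a\cdot Z+\chi=\cO(\e^j)$ with $\la\chi,Z\ra=0$ and $1\le j\le m-2$. Then $L_0\chi=\cO(\e^{j+1})$, so $\chi=\cO(\e^{j+1})$. Now \eqref{step} gives $a=\cO(\e^{j+1})$, and we iterate.

For (c), take $Y_i=\mathbf v_i\cdot Z-\cG L(\mathbf v_i\cdot Z)$ and use \eqref{LZ}.
\end{proof}

If a solution satisfies \eqref{close}, elliptic regularity gives the same bound in every $C^m$ norm. Its zero set then consists of $N$ graphs $x=\xi^0_j+O(\e\ell^C)$, and \eqref{coord} and \eqref{xi} give all the other assertions of Theorem \ref{T1}. So only \eqref{close} has to be proved.

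\section{The linearized problem}\label{s4}

Let $\lambda_1\le\lambda_2\le\cdots$ be the Neumann eigenvalues of $-L\phi=\lambda b\phi$ in $\Omega$. Let $\Lambda_m$ be the eigenvalues of $-\Delta_0a=\Lambda ba$ on $\Sigma$. List the numbers $\e(\e\Lambda_m-\mu_i)$, with multiplicity, as $\lambda_1^0\le\lambda_2^0\le\cdots$.

\begin{proposition}\label{spec}
\textup{(a)} If $\min(\lambda_j,\lambda_j^0)\le\e$, then $|\lambda_j-\lambda_j^0|\le\e^2\ell^C$.

\textup{(b)} Each $\lambda_j$ is locally Lipschitz in $\e$, and $d\lambda_j/d\e\ge\mu_1/2$ at almost every small $\e$ where $|\lambda_j|\le\e^2$.
\end{proposition}

\begin{proof}
Put
$$Q(\phi)=\e\int_\Omega|\nabla\phi|^2dy-(F'(u^*)\phi,\phi),\qquad\|\phi\|_1^2=\e\int_\Omega|\nabla\phi|^2dy+(\phi,\phi).$$
For $a:\Sigma\to\R^N$ put
$$Q_0(a)=\int_\Sigma\Big(\e^2|\nabla a|_0^2-\e b\sum_i\mu_ia_i^2\Big)dm,\qquad|a|_1^2=\int_\Sigma\big(\e|\nabla a|_0^2+|a|^2\big)dm .$$
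Decompose $\phi\in H^1(\Omega)$ as $\Phi+\psi$, where $\Phi=\sum a_i(\theta)Y_i$ and $\la\psi,JY_i\ra=0$ for all $i$ and $\theta$. Then $(b\Phi,\psi)=0$ and $(b\Phi,\Phi)=(1+O(\e\ell^C))\int b|a|^2dm$. Integration by parts gives, for any $\varphi\in H^1(\Omega)$,
\begin{equation}\label{ibp}
Q(a_iY_i,\varphi)=-(a_iLY_i,\varphi)+\e^2\iint\nabla a_i\cdot\big(Y_i\nabla_\theta\varphi-\varphi\nabla_\theta Y_i\big)J\,dx\,dm .
\end{equation}
The scalar product here is that of the level $s=\e x$, which differs from that of $s=0$ by $O(\e x)$. Taking $\varphi=\Phi$ and using \eqref{Y}, we get
\begin{equation}\label{QPhi}
Q(\Phi)=Q_0(a)+\int_\Sigma\big[\cO(\e^2)(a,a)+\cO(\e^3)(a,\nabla a)+\cO(\e^3)(\nabla a,\nabla a)\big]dm,
\end{equation}
where the bracket contains bilinear forms with coefficients of the indicated orders. Next take $\varphi=\psi$. We replace the scalar product by that of $s=0$ and use $\la\nabla_\theta\psi,JY_i\ra=-\la\psi,\nabla_\theta(JY_i)\ra$. This gives the first of the inequalities
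\begin{equation}\label{cross}
|Q(\Phi,\psi)|\le\e^{3/2}\ell^C|a|_1\|\psi\|_1,\qquad Q(\psi)\ge c\|\psi\|_1^2 .
\end{equation}
For the second, split $\psi$ by a quadratic partition of unity with transition region $\ell^2<x<2\ell^2$. Use \eqref{coer} on the inner part, where $J=1+o(1)$, and $-F'(u^*)\ge1$ on the outer part.

It follows that
$$|Q(\Phi)-Q_0(a)|\le\e^2\ell^C|a|_1^2,\qquad Q(\phi)\ge Q_0(a)-\e^2\ell^C|a|_1^2+c\|\psi\|_1^2 .$$
Since $\e|a|_1^2\le Q_0(a)+C\e\int b|a|^2dm$, the min-max principle gives (a).

For (b), let a dot denote $\e\partial_\e$ at fixed $y$. The forms depend smoothly on $\e$. By first order perturbation theory, $\lambda_j$ is locally Lipschitz, and at almost every $\e$ we have $\dot\lambda_j=\dot Q(\phi)+\lambda_j$ for some eigenfunction with $(b\phi,\phi)=1$. Suppose that $|\lambda_j|\le\e^2$. The lower bound for $Q(\phi)$ gives $|a|_1\le C$, and testing the equation with $\psi$ gives $\|\psi\|_1\le\e^{3/2}\ell^C$. Hence $Q_0(a)=O(\e^2\ell^C)$ and $\int b|a|^2dm=1+o(1)$.

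Now freeze $a$. Since $\dot u^*$ and $\dot Y_i$ are $\cO(1)$, the form $\dot Q$ and the function $\dot\Phi$ are bounded by $\ell^C$ with respect to $\|\cdot\|_1$. Therefore $Q(\Phi,\dot\Phi)=\lambda_j(b\phi,\dot\Phi)-Q(\psi,\dot\Phi)=o(\e)$. Differentiating \eqref{QPhi}, we conclude that
$$\dot Q(\phi)=\dot Q(\Phi)+o(\e)=\e\partial_\e[Q(\Phi)]+o(\e)=2Q_0(a)+\e\int b\sum_i\mu_ia_i^2\,dm+o(\e).$$
The right side is at least $(\mu_1+o(1))\e$.
\end{proof}

Elliptic estimates on balls of radius $\e$ give, for $|\lambda|\le1$ and $\partial_\nu\phi=0$,
\begin{equation}\label{sup}
\|\phi\|_\infty\le C\|(L+\lambda b)\phi\|_\infty+C\e^{-d/2}\|\phi\|_{L^2(\Omega)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $I_m=[2^{-m-1},2^{-m}]$ and $\eta_m=e^{-m^2}+\sup_{I_m}\|S(u^*)\|_\infty^{1/3}$. Then $\eta_m=O(\e^\infty)$ on $I_m$. Let $\mathcal E$ be the union over large $m$ of the sets $\{\e\in I_m:\min_j|\lambda_j|\le\eta_m\}$. By Proposition \ref{spec}(a) and Weyl's law, only $O(2^{mn/2})$ indices $j$ contribute to the $m$-th set. By (b), each contributes an interval of length $O(\eta_m)$. Hence $|\mathcal E\cap(0,\e)|=O(\e^\infty)$.

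For $\e\in I_m\setminus\mathcal E$, \eqref{sup} gives $\|L^{-1}\|\le\e^{-C}\eta_m^{-1}$ on $C(\overline\Omega)$. So the map
$$\phi\mapsto L^{-1}\big(-S(u^*)+3u^*\phi^2+\phi^3\big)$$
is a contraction of the ball of radius $\eta_m^{3/2}$. Its fixed point gives a solution $u^*+\phi$ satisfying \eqref{close}. Passing from $u^*$ to $u^*+\phi$ moves the eigenvalues by $O(\eta_m^{3/2})$. So the solution is nondegenerate, and its index is $\#\{j:\lambda_j<0\}$. The formula for the index follows from Proposition \ref{spec}(a) and Weyl's law
$$\#\{m:\Lambda_m\le\Lambda\}\sim(2\pi)^{-n}|B^n|\Lambda^{n/2}\int_\Sigma(bV)^{n/2}d\sigma .\qedhere$$
\end{proof}

\section{Nondegeneracy of the Toda system}\label{s5}

Products of vectors are taken componentwise, and $[f,g]=\sum c_kf_kg_k$. Let $K=DAD^{-1}=DD^T\mathsf C$. Explicitly,
$$(Kf)_k=2kf_k-(k-1)f_{k-1}-(k+1)f_{k+1}\ \ (k<N),\qquad(Kf)_N=2Nf_N-2(N-1)f_{N-1},$$
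and so
\begin{equation}\label{Kinv}
(K^{-1}f)_k=\frac1k\sum_{l=1}^N\min(k,l)\,\frac{c_l}l\,f_l .
\end{equation}
Put $\omega_i=\sqrt{\mu_i}$ and $r^i=D\mathbf v_i$, and define
\begin{equation}\label{G}
\mathcal Q_{ij}(s)=\big[r^ir^j,K(K-s)^{-1}(r^ir^j)\big],\qquad G_{ij}=\mathcal Q_{ij}(s_+)+\mathcal Q_{ij}(s_-),\qquad s_\pm=(\omega_i\pm\omega_j)^2 .
\end{equation}
The \emph{twist matrix} is $B_{ij}=(2-\delta_{ij})G_{ij}$.

\begin{proposition}\label{arith}
Let $N\ge1$.

\textup{(a)} Any set of at most three of the $\omega_i$ is linearly independent over $\Q$. In particular the $G_{ij}$ are well defined.

\textup{(b)} $G_{ii}\ne0$ for all $i$, and $G_{ii}G_{jj}\ne4G_{ij}^2$ for all $i\ne j$.
\end{proposition}

Rescaling the $r^i$ does not affect (b). In this section we take $r^i=r(\mu_i)$, where
\begin{equation}\label{r}
r_k(\mu)=\mathsf L_{k-1}(\mu)-\mathsf L_k(\mu)=\sum_{m=1}^k(-1)^{m-1}\binom{k-1}{m-1}\frac{\mu^m}{m!}.
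\end{equation}
Then field automorphisms permute the $G_{ij}$ as they permute the roots $\mu_i$ of
$$P(x)=\mathsf L_N(x)+\mathsf L_{N-1}(x)=\sum_{k=0}^Na_k\frac{(-x)^k}{k!},\qquad a_k=\binom Nk+\binom{N-1}k .$$
Note that $a_0=2$ and $a_N=1$.

For $N=1$, with $r^1$ scaled to $1$, we have $G_{11}=2/3$. For $N=2$ we have $\mu_i=3\mp\sqrt5$, and $\omega_2/\omega_1=(3+\sqrt5)/2$ is irrational. With $r^i$ scaled to $(1,1-\mu_i/2)$ and $K(K-s)^{-1}=(4-sK)/(s^2-6s+4)$, one finds
$$G_{12}=\frac{10}{11},\qquad G_{ii}=\frac{4(23\mu_i-19)}{3(5\mu_i-6)},\qquad G_{11}G_{22}=\frac{580}{99}.$$
This proves the proposition for $N\le2$.

Let $N\ge3$. Take $p=3$ if $N\le5$. Otherwise take a prime $p$ with $N/2<p<N$, which exists by Bertrand's postulate. Embed $\overline\Q$ in $\overline\Q_p$, with valuation $\ord p=1$, valuation ring $\fo$ and maximal ideal $\fm$. Congruences of numbers are modulo $\fm$.

Since $a_p\equiv1$ or $2$, the Newton polygon of $P$ joins $(0,0)$, $(p,-1)$ and $(N,-1)$. So $p$ roots have valuation $1/p$, and the others are units. We call the former \emph{small}. They are the roots of an Eisenstein polynomial over $\Q_p$, so $p$ divides the order of the Galois group of $P$. For a small root $\mu$, the relation $P(\mu)=0$ gives $a_p\mu^p/p!\equiv2$. Hence, coefficientwise in $t$,
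\begin{equation}\label{Pt}
P(t\mu)\equiv2(1-t^p).
\end{equation}
In particular the ratio of two small roots is $\equiv1$.

\subsection{The frequencies}
\begin{lemma}\label{gal}
For $N\ge5$ the Galois group of $P$ over $\Q$ is doubly transitive.
\end{lemma}

\begin{proof}
Let $q$ be an odd prime. No root satisfies $\ord_q\mu\ge1/(q-1)$. Indeed $\ord_qk!<k/(q-1)$, so all terms of $P(\mu)$ but the first would have positive valuation.

Suppose that the monic integer polynomial $\tilde P=(-1)^NN!P$ has a monic factor $P_1$ of degree $k$, $1\le k\le N/2$. If a prime $q>k$ divides $N(N-1)\cdots(N-k+1)$, then $x^{N-k+1}$ divides $\tilde P$ modulo $q$. So $q\mid P_1(0)$, and some root has $\ord_q\mu\ge1/k\ge1/(q-1)$. Thus $q=2$. By Sylvester's theorem, a product of $k$ consecutive integers larger than $k$ has a prime factor larger than $k$. We conclude that $k=1$, that $N$ is a power of $2$, and that the root $\mu$ of $P_1$ is one of $2,4,8,\dots$. If $4\mid\mu$, then $\ord_2(P(\mu)-2)\ge2$, which is impossible. So $\mu=2$. But $N-2$ has an odd prime factor $q$. Modulo $q$ the polynomial $\tilde P$ equals $x^{N-2}(x^2-6x+4)$, which does not vanish at $2$. Hence $P$ is irreducible.

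The group is therefore transitive. It contains a $p$-cycle with $p>N/2$, so it is primitive. By Jordan's theorem \cite[\S13]{Wi}, a primitive group of degree $N$ that contains a cycle of length $p$, $1<p<N$, is doubly transitive.
\end{proof}

For $N=3$ and $N=4$ the polynomial $\tilde P$ is, respectively,
\begin{equation}\label{cubics}
x^3-12x^2+30x-12,\qquad(x-2)(x^3-18x^2+72x-24).
\end{equation}

\begin{proof}[Proof of Proposition \ref{arith}(a)]
Let $\sigma$ be an automorphism of $\Q(\omega_1,\dots,\omega_N)$ of order $p$. It acts on the $\mu_i$ as a $p$-cycle. Since $p$ is odd, it fixes $\omega_i$ whenever it fixes $\mu_i$. Up to sign, the other frequencies are $\omega,\sigma\omega,\dots,\sigma^{p-1}\omega$ for some $\omega$; we call them moved.

A rational relation says that $R(\sigma)\omega$ is a combination of fixed frequencies, where $R\in\Q[X]$ has degree less than $p$. The nonzero element $(\sigma-1)\omega$ is then annihilated by $R(\sigma)$ and by $1+\sigma+\dots+\sigma^{p-1}$. Since $1+X+\dots+X^{p-1}$ is irreducible, $R$ is a constant multiple of it. So a relation involves either no moved frequency, or all $p$ of them with coefficients of equal modulus.

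For $N\ge5$, Lemma \ref{gal} conjugates a relation with two or three terms into one that involves a moved and a fixed frequency. That one has at least $p+1\ge4$ terms, a contradiction. For $N=3,4$ at most one frequency is fixed. The only possible short relation is then $\omega\pm\omega'\pm\omega''=0$ among the square roots of the zeros of the cubic $x^3-\sigma_1x^2+\sigma_2x-\sigma_3$ in \eqref{cubics}. It would imply $\sigma_1^2=4\sigma_2$, which is false in both cases.
\end{proof}

\subsection{The twist matrix}
\begin{lemma}\label{padic}
Let $\mu=\mu_i$ and $\mu_j$ be small roots, possibly equal. The polynomial $p^{-1}P(t\mu)\mathcal Q_{ij}(t\mu)$ lies in $\fo[t]$. It is congruent to a nonzero constant $\varkappa$ that does not depend on $i,j$.
\end{lemma}

\begin{proof}
Let $e_0$ be the $p$-th coordinate vector. For $1\le m\le p-1$ let $e_m$ have entries $\mu^mk^{m-1}$ for $k<p$, and $0$ for $k\ge p$. Put
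$$\cM=\sum_{m=0}^{p-1}\fo\,e_m+p\fo^N,\qquad\cM'=\fm\cM+p\fo^N,\qquad T=\mu K^{-1}.$$
The two modules do not depend on the choice of the small root $\mu$. We shall use that $p\le N<2p$, that $\mu^p\in p\fo$, and that $p$ divides $\sum_{k<p}k^m$ for $1\le m\le p-2$. These facts give
\begin{equation}\label{pair}
[\cM,\cM]\subset p\fo,\qquad[\cM,\cM']\subset p\fm,\qquad fg\in f_pg_pe_0+\cM'\quad(f,g\in\cM).
\end{equation}

We claim that $T(p\fo^N)\subset\cM'$ and $Te_m\in\fo\,e_{m+1}+\cM'$, where $e_p=e_0$. For $p\fo^N$, $e_0$ and $e_{p-1}$ this is read off from \eqref{Kinv}. For $1\le m\le p-2$ we have
$$(Te_m)_k=\frac{\mu^{m+1}}k\sum_{l<p}l^m\ \ (k\ge p),\qquad(Te_m)_k=\mu^{m+1}\Big(\sum_{l<p}l^{m-1}-\frac1k\sum_{l<k}(k-l)l^{m-1}\Big)\ \ (k<p).$$
The entries with $k\ge p$ form an element of $\cM'$. The last sum is an integer-valued polynomial in $k$ of degree $m+1<p$ that vanishes at $0$. So the bracket is a polynomial of degree $m$ with coefficients in $\fo$, and the claim follows. Thus $T$ acts on $\cM/\cM'$, and $T^p$ acts there as a scalar.

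Next we show that $r=r(\mu)\in\cM$. Split $r=r'+r''$ into the entries with $k\le p$ and those with $k>p$. By \eqref{r}, $r'\in\cM$, and $r_p\equiv\mu^p/p!\equiv2/a_p$ is a unit. For $k>p$, the equation $r=Tr$ gives $r''_k\in p\fo+\mu\sum_l\fo\,r''_l$. Considering an entry of least valuation, we see that $r''\in p\fo^N$. So $r\in\cM\setminus\cM'$. Since $Tr=r$, it follows that $T^p=1$ on $\cM/\cM'$.

By \eqref{pair}, $f=r^ir^j$ lies in $(2/a_p)^2e_0+\cM'$. Also $[e_0,e_m]=0$ for $1\le m\le p-1$. Hence $p^{-1}[f,T^mf]$ is congruent to $(2/a_p)^4c_p/p$ if $p\mid m$, and to $0$ otherwise. As power series in $t$,
$$p^{-1}\mathcal Q_{ij}(t\mu)=\sum_{m\ge0}t^mp^{-1}[f,T^mf]\equiv\frac{(2/a_p)^4c_p/p}{1-t^p}.$$
Multiplying by \eqref{Pt} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{arith}(b)]
For small roots $\mu_i,\mu_j$ we label $s_\pm$ so that $s_+/\mu_i\equiv4$ and $s_-/\mu_i\equiv0$. By \eqref{Pt}, $P(s_+)\equiv-6$ and $P(s_-)\equiv2$.

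\smallskip\noindent\textbf{Case 1: $N\ge6$.} Here $p\ge5$, and Lemma \ref{padic} gives $G_{ij}/p\equiv\varkappa/3$ for all small roots. Hence $G_{ii}\neq0$ and $(G_{ii}G_{jj}-4G_{ij}^2)/p^2\equiv-\varkappa^2/3\not\equiv0$. By Lemma \ref{gal}, every pair of roots is conjugate to a pair of small roots.

\smallskip\noindent\textbf{Case 2: $3\le N\le5$.} Here $p=3$. For small roots Lemma \ref{padic} gives $\ord G_{ij}=1-\ord P(s_+)$, so $G_{ij}\ne0$. Relabel the small roots as $\mu_1,\mu_2,\mu_3$, and let $x^3-\sigma_1x^2+\sigma_2x-\sigma_3$ be their polynomial over $\Q_3$. Then
\begin{equation}\label{ordG}
\ord G_{ij}=2-\sum_{l=1}^3\ord(s_+-\mu_l).
\end{equation}
The three differences of small roots are conjugate up to sign, so they have a common valuation $\delta>1/3$. Moreover $2\delta=\ord(3\mu_1^2-2\sigma_1\mu_1+\sigma_2)\le5/3$, because the nonzero terms have distinct valuations modulo $1$.

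For $i=j$ the three valuations in \eqref{ordG} are therefore $\delta,\delta,4/3$. For $(i,j)=(1,2)$, the identity $s_+s_-=(\mu_1-\mu_2)^2$ gives $\ord s_-=2\delta-1/3>\delta$. So $s_+-\mu_1=3\mu_1+2(\mu_2-\mu_1)-s_-$ has valuation $\delta$, and likewise $s_+-\mu_2$. Finally,
$$(s_+-\mu_3)(s_--\mu_3)=\sigma_1^2-4\sigma_2\in\Q_3$$
shows that $\ord(s_+-\mu_3)\in\mathbb Z-1/3$, which excludes the value $4/3$. Thus $\ord G_{11}=\ord G_{22}\ne\ord G_{12}$. This proves (b) for small roots, hence for $N=3$ and, by Lemma \ref{gal}, for $N=5$.

For $N=4$ there remains the root $2$, which we label $\mu_0$. Take $r^0=(3,0,-1,-1)$. Then
$$(K-8)^{-1}(9,0,1,1)=\tfrac1{66}(-111,36,-11,-29),\qquad G_{00}=\frac{1316}{33}.$$
For a small root $\mu_i$ we get $\ord(G_{00}G_{ii})=-1+2/3-2\delta<-1$. On the other hand, $K$ and $r^0r^i$ have entries in $\fo$, and $\ord\det(K-s_\pm)=\ord(s_\pm-2)=1/6$ for $s_\pm=(\sqrt2\pm\omega_i)^2$. So $\ord G_{0i}^2\ge-1/3$, and $G_{00}G_{ii}\ne4G_{0i}^2$.
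\end{proof}

\section{Derivation of the reduced equations}\label{s6}

In this section and the next, $d=2$. We first suppose that $\Sigma$ is connected. Let $\tau\in\R/\tau_0\mathbb Z$ be arclength on $\Sigma$ for the metric $bV|dy|^2$, and write $b\,dm=\rho\,d\tau$. Then $\Delta_0=b\rho^{-1}\partial_\tau\rho\,\partial_\tau$. Conjugating by $\rho^{1/2}$, we see that the $\Lambda_m$ are the numbers $k^2+O(1)$ with $k\in(2\pi/\tau_0)\mathbb Z$. Below, $k$ always belongs to this lattice.

\subsection{The resonant modes}
Let $k_i>0$ minimize $d_i=|\e k_i^2-\mu_i|$. Choose $\varrho\in\{4^j\e^{7/8}:0\le j\le N\}$ so that no $d_i$ lies in $(\varrho,4\varrho]$, and put $I=\{i:d_i\le\varrho\}$. Near $\mu_i$, consecutive values of $\e k^2$ are at distance of order $\e^{1/2}$. So by Proposition \ref{spec}(a),
\begin{equation}\label{gap}
\text{exactly $2|I|$ eigenvalues satisfy $|\lambda_j|\le2\e\varrho$, and all others satisfy $|\lambda_j|\ge3\e\varrho$.}
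\end{equation}

\begin{lemma}\label{two}
For all small $\e$ we have $|I|\le2$.
\end{lemma}

\begin{proof}
We use Schmidt's theorem \cite{Sch}: if $\alpha,\alpha'$ are real algebraic numbers with $1,\alpha,\alpha'$ linearly independent over $\Q$, and $\delta>0$, then only finitely many positive integers $q$ satisfy
$$\operatorname{dist}(q\alpha,\mathbb Z)\operatorname{dist}(q\alpha',\mathbb Z)<q^{-1-\delta}.$$
For $i\in I$ we have $k_i=\omega_i\e^{-1/2}+O(\e^{3/8})$. Suppose that $i,j,l\in I$ are distinct. Take $q=\tau_0k_i/2\pi\asymp\e^{-1/2}$, $\alpha=\omega_j/\omega_i$ and $\alpha'=\omega_l/\omega_i$. The product above is $O(\e^{3/4})=O(q^{-3/2})$. By Proposition \ref{arith}(a) and Schmidt's theorem, $q$ is bounded. So $\e$ is bounded away from zero.
\end{proof}

For $\e k^2\le C$ let $L^{(k)}\phi=e^{-\ii k\tau}L(e^{\ii k\tau}\phi)$.

\begin{lemma}\label{wkb}
\textup{(a)} Suppose that $|\e k^2-\mu_j|\ge c$ for all $j$. If $f=\cO(\e)$ and $\la f,Z\ra=\cO(\e^{3/2})$, there is $\phi=a(\tau)\cdot Z+\cO(\e)$ with $a=\cO(\e^{1/2})$ and $L^{(k)}\phi=f+\cO(\e^\infty)$.

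\textup{(b)} For $i\in I$ there are a real number $\lambda_i^*$ with $|\lambda_i^*|\le2\e\varrho$ and a function
$$\Psi_i=\big(\rho^{-1/2}\mathbf v_i+a(\tau)\big)\cdot Z+\cO(\e),\qquad a=\cO(\e^{1/2}),$$
such that $(L^{(k_i)}+\lambda_i^*b)\Psi_i=\cO(\e^\infty)$.
\end{lemma}

\begin{proof}
For $\phi=\cO(1)$,
$$L^{(k)}\phi=L\phi+\e^2b\big[-k^2\phi+2\ii k\rho^{-1/2}\partial_\tau(\rho^{1/2}\phi)\big]+\cO(\e^2).$$
Put $\tilde Y_j=Y_j-2\ii\e^2kb\,\cG\partial_\tau Y_j=Y_j+\cO(\e^{3/2})$. By \eqref{Y} and Lemma \ref{fibre}, for scalar $a(\tau)=\cO(1)$ and for $f=\cO(\e^\alpha)$,
\begin{align*}
L^{(k)}(a\tilde Y_j)&=\e b\big[(\mu_j-\e k^2)a+2\ii\e k\rho^{-1/2}(\rho^{1/2}a)'\big]\tilde Y_j+\cO(\e^2),\\
f&=L^{(k)}\cG f+\sum_jf_j\tilde Y_j+\cO(\e^{\alpha+1}),\qquad f_j=\la f,Y_j\ra .
\end{align*}
In case (a), the function
\begin{equation}\label{corr}
\cG f+\sum_ja_j\tilde Y_j,\qquad a_j=\frac{f_j}{\e b(\mu_j-\e k^2)},
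\end{equation}
solves $L^{(k)}\phi=f$ up to $\cO(\e^{\alpha+1/2})$. We iterate and sum asymptotically. For the given $f$, the first step has $a_j=\cO(\e^{1/2})$ and leaves an error $\cO(\e^2)$. So all later corrections are $\cO(\e)$.

In case (b), let $k=k_i$. Start from $\Psi=\rho^{-1/2}\tilde Y_i$ and $\lambda=\e(\e k^2-\mu_i)$, for which the error is $\cO(\e^2)$. Suppose that $(L^{(k)}+\lambda b)\Psi=-f$ with $f=\cO(\e^\alpha)$, $\alpha\ge2$. Add a constant $\delta\lambda$ to $\lambda$ and add \eqref{corr} to $\Psi$, except that $a_i$ is now defined by
$$2\ii\e^2k\,(\rho^{1/2}a_i)'=\rho^{1/2}b^{-1}f_i-\delta\lambda .$$
Here $\delta\lambda=\cO(\e^\alpha)$ is chosen so that the right side has mean zero, and we can take $a_i=\cO(\e^{\alpha-3/2})$. Since $\lambda$ and $\e d_i$ are $O(\e^{15/8})$, the new error is $\cO(\e^{\alpha+3/8})$. Iteration gives $\Psi_i$ and $\lambda_i^*=\e(\e k^2-\mu_i)+\cO(\e^2)$. Since $L$ is symmetric, $\operatorname{Im}\lambda_i^*=O(\e^\infty)$, and we discard it.
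\end{proof}

\subsection{The second correction}
For $z\in\mathbb C^I$ put $\zeta_i=z_ie^{\ii k_i\tau}$. We regard the functions below as functions of $(x,\tau,\zeta)$, with $\zeta$ in a small fixed ball, and understand $\cO$ in these variables. The total $\tau$-derivative is
$$\mathcal D=\partial_\tau+\ii\sum_{i\in I}k_i(\zeta_i\partial_{\zeta_i}-\bar\zeta_i\partial_{\bar\zeta_i}),$$
and $\e^{1/2}\mathcal D$ preserves each class $\cO(\e^\alpha)$. Let $w(\tau,\zeta)=\cO(1)$ with $|w|\le1$, and let $\psi=\cO(\e)$. Then $\e^2\Delta_{\e x}(U(w)+\psi)=\e^2\Delta_0[U(w)]+\cO(\e^2)$. So \eqref{key} and the last two estimates of Lemma \ref{inter} give
\begin{equation}\label{key2}
\begin{gathered}
S(U(w)+\psi)=\cO(\e),\\
\la S(U(w)+\psi),Z(w)\ra=\e\gamma b\big[\e\rho^{-1}\mathcal D(\rho\mathcal Dw)+\nabla W(w)\big]+\cO(\e^2).
\end{gathered}
\end{equation}

Write $u^*=U+\psi_0$ and
$$\phi_1=\sum_{i\in I}\operatorname{Re}(\zeta_i\Psi_i)=w^{(1)}\cdot Z+\psi_1,\qquad r:=Dw^{(1)}=\rho^{-1/2}\sum_{i\in I}(\operatorname{Re}\zeta_i)\,r^i+\cO(\e^{1/2}).$$
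Here $\psi_0,\psi_1=\cO(\e)$, both $w^{(1)}$ and $\psi_1$ are linear in $(\zeta,\bar\zeta)$, and again $r^i=D\mathbf v_i$. Note that $L\phi_1=\cO(\e^{15/8})$.

Split the componentwise square $rr=\sum_kR_k$ according to the frequency $k$ of the monomials in $\zeta,\bar\zeta$. These frequencies have the form $\pm k_i\pm k_j$. By Proposition \ref{arith}(a) they satisfy the hypothesis of Lemma \ref{wkb}(a). Define $w^{(2)}$ by
\begin{equation}\label{w2}
Dw^{(2)}=\frac12\sum_kK(K-\e k^2)^{-1}R_k .
\end{equation}
Then $\e\mathcal D^2w^{(2)}+Aw^{(2)}=\frac12D^T\mathsf C(rr)+\cO(\e^{1/2})$. Let $f$ be the quadratic Taylor term in $\zeta$ of $S(U(w^{(1)}+w^{(2)})+\psi_0+\psi_1)$. The lower order terms are $S(u^*)$ and $L\phi_1$. So \eqref{key2} gives $f=\cO(\e)$ and $\la f,Z\ra=\cO(\e^{3/2})$.

We cancel $f$ by applying Lemma \ref{wkb}(a) to each monomial. This changes $w^{(2)}$ by $\cO(\e^{1/2})$ and adds a quadratic term $\psi_2=\cO(\e)$. We obtain a real function
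$$\tilde u=U(w^{(1)}+w^{(2)})+\psi_0+\psi_1+\psi_2$$
whose Taylor expansion $u^*+\phi_1+\phi_2+\phi_3+\cdots$ in $\zeta$ satisfies
\begin{equation}\label{phi2}
L\phi_2=3u^*\phi_1^2+\cO(\e^\infty).
\end{equation}
Our final approximation is $u_z=u^*+\phi_1+\phi_2$.

\subsection{The reduced energy}
Let $E(u)=\int_\Omega\big(\frac\e2|\nabla u|^2+\frac V{4\e}(1-u^2)^2\big)dy$, so that $E'(u)\phi=-(S(u),\phi)$.

\begin{proposition}\label{energy}
$E(u_z)$ is a polynomial in $(z,\bar z)$ with coefficients $O(\ell^C)$. Up to terms of degree at least six and terms with coefficients $O(\e^\infty)$, it equals
$$E(u^*)+\sum_{i\in I}\alpha_i|z_i|^2+\e c_*\sum_{i,j\in I}\big(B_{ij}+o(1)\big)|z_i|^2|z_j|^2,\qquad c_*=\frac\gamma{64}\int\rho^{-1}d\tau,$$
for some real numbers $\alpha_i=\alpha_i(\e)$.
\end{proposition}

\begin{proof}
The coefficient of $z^\beta\bar z^{\beta'}$ has the form $\int e^{\ii\tau\sum(\beta_i-\beta_i')k_i}\cO(1)\,d\tau$. If $\beta\ne\beta'$, Lemma \ref{two} and Proposition \ref{arith}(a) show that the frequency has modulus at least $c\e^{-1/2}$. Integration by parts then shows that the coefficient is $O(\e^\infty)$.

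It remains to compute the quartic part. Those of $E(u_z)$ and $E(\tilde u)$ differ by $(S(u^*),\phi_4)+(L\phi_1,\phi_3)=\cO(\e^{15/8})$. By \eqref{key2}, with $w=w^{(1)}+w^{(2)}$,
$$\nabla_zE(\tilde u)=\e\gamma\,\nabla_z\int\Big(\frac\e2|\mathcal Dw|^2-W(w)\Big)\rho\,d\tau+\cO(\e^2).$$
The quartic part of the integrand in brackets is
$$\frac\e2|\mathcal Dw^{(2)}|^2-\frac12Aw^{(2)}\cdot w^{(2)}+\frac12[rr,Dw^{(2)}]-\frac1{24}[rr,rr].$$
By the equation for $w^{(2)}$, the quartic part of the integral is therefore, up to $o(1)$,
\begin{equation}\label{quart}
\int\Big(\frac14[rr,Dw^{(2)}]-\frac1{24}[rr,rr]\Big)\rho\,d\tau .
\end{equation}
Write $\zeta_i=|z_i|e^{\ii\varphi_i}$. To leading order,
$$\rho\,rr=\frac12\sum_i|z_i|^2(1+\cos2\varphi_i)\,r^ir^i+\sum_{i<j}|z_i||z_j|\big(\cos(\varphi_i+\varphi_j)+\cos(\varphi_i-\varphi_j)\big)r^ir^j .$$
Insert this and \eqref{w2} into \eqref{quart}, and average over the angles. Put $M_{ij}=\mathcal Q_{ij}(0)=[r^ir^i,r^jr^j]$. Apart from the factor $\int\rho^{-1}d\tau$, the coefficients of $|z_i|^4$ and of $|z_i|^2|z_j|^2$, $i<j$, converge to
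$$\frac{M_{ii}}{32}+\frac{\mathcal Q_{ii}(4\mu_i)}{64}-\frac{M_{ii}}{64}=\frac{G_{ii}}{64},\qquad\frac{M_{ij}}{16}+\frac{G_{ij}}{16}-\frac{M_{ij}}{16}=\frac{G_{ij}}{16}.$$
These equal $B_{ii}/64$ and $2B_{ij}/64$.
\end{proof}

\section{Solving the reduced equations}\label{s7}

We now prove Theorem \ref{T1}. Fix a large $M$. The exponents $C$ below do not depend on $M$.

\medskip\noindent\textbf{Step 1: the projected problem.}
Let $\cK$ be the span of the $2|I|$ eigenfunctions in \eqref{gap}. Let $\Pi$ be the orthogonal projection onto $\cK$ for the product $(b\,\cdot,\cdot)$. By \eqref{gap} and \eqref{sup}, both $\Pi$ and the inverse of $b^{-1}L$ on $\ker\Pi$ have norm at most $\e^{-C}$ in $C(\overline\Omega)$.

The $2|I|$ real components of $\nabla_z\phi_1$ are almost orthogonal and have norms of order one. By Lemma \ref{wkb}(b), \eqref{gap} and \eqref{sup}, they lie within $O(\e^\infty)$ of $\cK$ in the uniform norm. So their projections form a basis of $\cK$. Together with \eqref{phi2}, this also gives
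$$\|(1-\Pi)b^{-1}S(u_z)\|_\infty\le\e^{-C}|z|^3+O(\e^\infty).$$
For $|z|\le\e^M$, the contraction principle yields $\psi_z\in\ker\Pi$, continuous in $z$, with
$$b^{-1}S(u_z+\psi_z)\in\cK,\qquad\|\psi_z\|_\infty\le\e^{-C}|z|^3+O(\e^\infty).$$
If $I=\emptyset$, we already have a solution. Otherwise $u_z+\psi_z$ solves \eqref{P} exactly when
$$\mathcal R(z):=-\big(S(u_z+\psi_z),\nabla_z\phi_1\big)=0 .$$

We have $(L\psi_z,\nabla_z\phi_1)=(\psi_z,L\nabla_z\phi_1)=O(\e^\infty)$. The other terms of $\mathcal R$ that contain $\psi_z$ are $O(\e^{-C}|z|^4+\e^\infty)$. The same bound holds for $(S(u_z),\nabla_z\phi_2)$. Indeed $S(u_z)=L\phi_1+O(\ell^C|z|^3+\e^\infty)$, and $(L\phi_1,\nabla_z\phi_2)=O(\e^\infty)$ because all its frequencies $\pm k_i\pm k_j\pm k_l$ have size $\e^{-1/2}$. Hence $\mathcal R=\nabla_zE(u_z)+O(\e^{-C}|z|^4+\e^\infty)$. For $M>C+1$, Proposition \ref{energy} gives
\begin{equation}\label{red}
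\mathcal R(z)=\mathcal R^0(z)+o(\e)|z|^3+O(\e^\infty),\qquad\mathcal R_i^0(z)=2\Big(\alpha_i+2\e c_*\sum_{j\in I}B_{ij}|z_j|^2\Big)z_i .
\end{equation}

\medskip\noindent\textbf{Step 2: the degree.}
The intervals $(\e^2R^2,R^2)$ with $R=\e^M,\e^{M+1},\dots,\e^{M+|I|}$ are disjoint. Choose $R$ so that its interval contains no $|\alpha_i|$. We claim that for small $\e$
\begin{equation}\label{low}
|\mathcal R^0(z)|\ge c\,\e R^3\qquad\text{when }|z|=R .
\end{equation}
If not, there is a sequence $\e\to0$, with $I$ fixed, along which $z/R\to\hat z\ne0$ and $\mathcal R^0(z)/(\e R^3)\to0$. For $i$ in the support of $\hat z$, the ratio $|\alpha_i|/(\e R^2)$ is then bounded. By the choice of $R$ it is at most $\e$. So $\sum_jB_{ij}|\hat z_j|^2=0$ for all such $i$. By Lemma \ref{two}, a principal minor of $B$ of order one or two vanishes. This contradicts Proposition \ref{arith}(b).

The map $\mathcal R^0$ is odd, so by Borsuk's theorem its degree on $\{|z|<R\}$ is odd. By \eqref{red} and \eqref{low}, $\mathcal R$ has the same degree, and hence a zero. Thus for all $\e$ below some $\e_M$, problem \eqref{P} has a solution with $\|u-u^*\|_\infty\le\e^{M-1}$. Letting $M$ tend to infinity slowly as $\e\to0$ gives \eqref{close}.

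\medskip\noindent\textbf{Step 3: several boundary curves.}
If $\Sigma$ has $m$ components, index the modes by a component and a number $i$. Choose one $\varrho=4^j\e^{7/8}$, $j\le mN$, for all of them. Lemma \ref{two} applies to each component, and corrections belonging to different components have disjoint supports. The matrix $c_*(B_{ij})$ in \eqref{red} becomes block diagonal, with blocks of order at most two of the kind just treated. All its principal minors are nonzero, so Step 2 is unchanged. This proves Theorem \ref{T1}. \qed

\section{An obstruction in dimension three and higher}\label{s8}

We prove Theorem \ref{T3}. Let $\Omega$ be the unit ball, $n=d-1\ge2$ and $N=1$. Let $u_0$, $L$ and $J$ refer to $V\equiv1$, for which $x=t/\e$, $b=\sqrt2\,n$, $\mu_1=2$, and all objects of Section \ref{s3} are radial. Rescale $Y_1$ to $Y=Z+\cO(\e)$, and write $Z_w=\partial_wZ$.

Put $h(\theta)=\theta_d^2-1/d$. Let $m$ be a large integer, depending only on $d$. Let $\mathcal V$ be the set of positive smooth $V$ that equal $1+t^mh$ near $\Sigma$. For these $V$, the quantities $\cH$, $b$, $\Delta_0$ and the classes $\cO$ are the same as for $V\equiv1$, and the profile $U$ changes by $\cO(\e^m)$. A single function $u^*$ serves as the formal solution for every $V$ that has the Taylor series of $1+t^mh$ on $\Sigma$. We write $S_V$ and $L_V$ for the operators belonging to $V$. Exponents $C$ do not depend on $V\in\mathcal V$, and in Steps 1--3 they do not depend on $m$.

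\medskip\noindent\textbf{Step 1: expansions.}
Let $\Lambda_l=l(l+n-1)/b$. On products of a radial function with a spherical harmonic $\Theta$ of degree $l$, the operator $L$ acts as a radial operator $L_{[l]}$. For $\e\Lambda_l\le C$ we have $L_{[l]}Y=\e b(2-\e\Lambda_l)Y+\cO(\e^2)$. Put $g(w)=\la x^mF(U(w)),Z(w)\ra$. The iteration \eqref{corr}, with constant coefficients, gives a radial $\chi$ with $L_{[2]}\chi=-x^mF(u_0)+\cO(\e^\infty)$ and
$$\chi=-\frac{g(0)}{2\e b\gamma}Y+\chi_1,\qquad\chi_1=\cO(1),\qquad L_0\chi_1=-x^mF(U)+\gamma^{-1}g(0)Z+\cO(\e).$$
Then $S_V(u_0+\e^m\chi h)=\cO(\e^{2m-2})$. By Proposition \ref{formal}(b), $u^*=u_0+\e^m\chi h+\cO(\e^{2m-3})$.

Let $l$ be large and even, and let $|\e\Lambda_l-2|\le\e^{3/4}$. We correct $Y$ repeatedly by $\cG$, absorbing the component along $Y$ into the eigenvalue. This gives a radial $R=Y+\cO(\e^2)$ and $\lambda^*=\e(\e\Lambda_l-2)+\cO(\e^2)$ with $(L_{[l]}+\lambda^*b)R=\cO(\e^\infty)$. Consequently
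\begin{equation}\label{pert}
(L_V+\lambda^*b)(R\Theta)=\big[\e^m\Xi\,hR+\cO(\e^{2m-3})\big]\Theta,\qquad\Xi=x^m(F'(u_0)+\lambda^*b)-6u_0\chi .
\end{equation}

\medskip\noindent\textbf{Step 2: two radial integrals.}
For $u(w)=U(w)+(u_0-U)+w(Y-Z)$ and $V\equiv1$, \eqref{key} gives $\la S(u(w)),J\partial_wu\ra=\e\gamma bW'(w)+\cO(\e^2)$. Differentiate twice at $w=0$. Since $W'''(0)=-4$ and $\la LY,JZ_w\ra=\cO(\e^2)$, we find
\begin{equation}\label{cube}
6\la u_0Y^2,JY\ra=4\e\gamma b+\cO(\e^2).
\end{equation}
By \eqref{dZ}, $-6\la u_0\chi_1,Z^2\ra=\la x^mF(U),Z_w\ra+\cO(\e)$. Together with \eqref{cube}, this gives
$$\la\Xi R,JR\ra=g'(0)+2g(0)+\cO(\e).$$
Now $g=-\frac14\partial_w\int_0^\infty x^m(1-U(w)^2)^2dx$. So $g(0)\sim-c\,\ell^{m-1}$ with $c>0$, and $g'(0)=O(\ell^{m-2})$. Hence $\la\Xi R,JR\ra\to-\infty$.

\medskip\noindent\textbf{Step 3: a simple kernel with a quadratic term.}
By Proposition \ref{spec}(a), $-b^{-1}L_V$ has a cluster of eigenvalues of size $O(\e^{7/4})$, at distance at least $c\e^{3/2}$ from the rest of the spectrum. Its multiplicity is the dimension of the space of harmonics of degree $l$. In the norm of $(\cdot,\cdot)$, the residual in \eqref{pert} is $O(\e^{m-2})\|\Theta\|_{L^2}$. So the normalized functions $R\Theta$ lie within $O(\e^{m-4})$ of the spectral subspace of the cluster. Project them onto it and orthonormalize. In the resulting basis the operator has the matrix
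$$\lambda^*+\e^mc_\e\mathsf h+O(\e^{2m-6}),\qquad c_\e=-\frac{\la\Xi R,JR\ra}{b\la R,JR\ra}\to+\infty .$$
Here the error is in operator norm, and $\mathsf h$ is multiplication by $h$ compressed to the harmonics of degree $l$.

Let $\beta=(n-1)/2>0$. These harmonics are spanned by the products of the Gegenbauer polynomial $C_{l-j}^{j+\beta}(\theta_d)$ with harmonic polynomials of degree $j$ in $\theta_1,\dots,\theta_{d-1}$, for $0\le j\le l$. By the three-term recurrence, $\mathsf h$ acts on such a product as the scalar
$$\frac12-\frac1d-\frac{(j+\beta)(j+\beta-1)}{2((l+\beta)^2-1)} .$$
The largest value is attained only by the zonal harmonic, $j=0$, and the gap below it is $\beta/((l+\beta)^2-1)\asymp\e$. So the top eigenvalue of the cluster is simple, and at distance at least $\e^{m+1}$ from all others. By Proposition \ref{spec}(a) it changes sign on the interval $|\e\Lambda_l-2|\le\e^{3/4}$. We choose $\e$ so that it vanishes.

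Let $\Theta_l$ be the $L^2$-normalized zonal harmonic, positive at the poles. By the matrix formula and \eqref{sup}, $\ker L_V$ is spanned by a function $\phi=R\Theta_l+O(\e^{m-C})$, with the error in $L^\infty$. Dougall's formula \cite[\S6.8]{AAR} gives, for even $l$,
$$\int_{-1}^1C_l^\beta(x)^3(1-x^2)^{\beta-\frac12}dx=c_\beta\frac{\Gamma(\frac{3l}2+2\beta)\,\Gamma(\frac l2+\beta)^3}{\Gamma(\frac{3l}2+\beta+1)\,\Gamma(\frac l2+1)^3},\qquad c_\beta>0 .$$
Hence $\int_\Sigma\Theta_l^3\ge l^{-C}$. Fixing $m$ large enough, we obtain from \eqref{cube}
\begin{equation}\label{pos}
(u^*\phi^2,\phi)\ge\e^C .
\end{equation}

\medskip\noindent\textbf{Step 4: a small change of $V$ removes the solution.}
Fix an integer $j$ and a nonzero $\chi_0\in C_c^\infty(-1,1)$ with $\chi_0\ge0$. For $\e$ as in Step 3, put
$$\eta=-\e^j\chi_0(x-\xi_1^0)F(u^*)\Theta_l .$$
Since $Z>0$, we have $(\eta F(u^*),\phi)\le-c\e^j$. For $j$ and then $l$ large, $\tilde V=V(1+\eta)$ belongs to $\mathcal V$ and is as close to $V$ as we wish in any prescribed $C^i$ norm.

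Suppose that $u=u^*+\Phi$ solves \eqref{P} with coefficient $\tilde V$, and that $\|\Phi\|_\infty\le\e^M$. Write $\Phi=z\phi+\psi$ with $(\psi,\phi)=0$. Then
$$L_V\psi=3u^*\Phi^2+\Phi^3-\eta F(u)-S_V(u^*).$$
Both $|z|$ and $\|\psi\|_\infty$ are at most $\e^{M-C}$. For large $M$, the spectral gap and \eqref{sup} give $\|\psi\|_\infty\le\e^{-C}(z^2+\e^j)$. Pairing the equation with $\phi$ and using \eqref{pos}, we get
$$0\ge3\e^Cz^2+c\e^j-\e^{M-C}(z^2+\e^j)-O(\e^\infty).$$
This is impossible for large $l$ once $M>2C$. Note that $M$ depends neither on $j$ nor on $V$.

\medskip\noindent\textbf{Step 5: iteration.}
For fixed $\e$, the absence of solutions in the closed ball $\|u-u^*\|_\infty\le\e^M$ persists under uniformly small changes of $V$, by elliptic compactness. Starting from any $V_0\in\mathcal V$, use Step 4 to choose $V_i\in\mathcal V$ and $\e_i\to0$ such that there is no solution in that ball for $(V_i,\e_i)$. Take $\|V_i-V_{i-1}\|_{C^i}$ so small that the $V_i$ converge in $C^\infty(\overline\Omega)$ to a positive $V$ for which all these conclusions persist. The limit has the Taylor series of $1+t^mh$ on $\Sigma$. So it satisfies \eqref{H} and has the formal solution $u^*$. Any other choice of the formal solution is covered by replacing $M$ with $M+1$. This proves Theorem \ref{T3}. \qed

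\appendix
\section{The computations for Lemma \ref{inter}}\label{aA}

Here $U=U(w)$. Put $\xi_{1-k}=-\xi_k$ and $H_k=(-1)^kH(x-\xi_k)$ for $1-N\le k\le N$. Then $U=(-1)^N+\sum H_k$, and the function
$$\mathcal I:=U_{xx}+F(U)=F(U)-\sum_kF(H_k)$$
is even in $x$. Fix $j\ge1$ and let $y=x-\xi_j$. For $k\ne j$ let $\sigma_k=\pm1$ be the limit of $H_k$ on the side facing $\xi_j$, and put $\eta_k=H_k-\sigma_k$. Then $U=H_j+\sum_{k\ne j}\eta_k$. By \eqref{xi}, $|\eta_{j\pm m}|\le C\min(1,\e^me^{\pm\sqrt2y})$. Expanding the cubic gives
$$\mathcal I=\sum_{k\ne j}\big[3(1-H_j^2)\eta_k-3(H_j-\sigma_k)\eta_k^2\big]+O\Big(\sum_{k\ne k'}|\eta_k\eta_{k'}|\Big).$$
Where $\xi_j$ is the nearest centre, this is $O(\e)$. For $x\geq\xi_N$ it is $O(\e e^{-\sqrt2(x-\xi_N)})$.

Now integrate against $H_j'=O(e^{-\sqrt2|y|})$ over $\R$. The terms that contain some $\eta_k$ with $|k-j|\ge2$ contribute $O(\e^2\ell)$. So do the terms $\eta_{j-1}\eta_{j+1}$ and $(H_j-\sigma_{j\pm1})\eta_{j\pm1}^2$, since $|H_j-\sigma_{j\pm1}|\le2\min(1,e^{\mp\sqrt2y})$. In the remaining terms we may replace $\eta_{j\pm1}$ by $\mp2(-1)^je^{\pm\sqrt2(x-\xi_{j\pm1})}$, with the same error. Since $\int_\R3(1-H^2)e^{\pm\sqrt2y}H'\,dy=8$, we obtain, with $\xi_{N+1}=\infty$,
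$$\la\mathcal I,Z_j\ra=-\frac1{\sqrt2}\int_\R\mathcal IH_j'\,dx=-8\sqrt2\big[e^{-\sqrt2(\xi_j-\xi_{j-1})}-e^{-\sqrt2(\xi_{j+1}-\xi_j)}\big]+O(\e^2\ell).$$

These bounds remain valid when $x$ and the $\xi_k$ move in complex discs of radius $1/2$. By Cauchy's estimates they hold for all derivatives in $x$ and $\xi$. The derivatives of $\xi$ in $\theta$, $w$ and $\ln\e$ are bounded, so the bounds hold in the sense of $\cO$.

On $x\ge0$ we have $Z_j=(H_{1-j}'-H_j')/\sqrt2$. Products of derivatives of two different $H_k$ are $\cO(\e)$ there, and so are products of two derivatives of one $H_k$ with $k\le0$. Since $\int_\R H'^2=2\gamma$ and $\int_\R H'H''=0$, this gives the last two estimates of the lemma. It also gives $\la-\e\kappa U_x,Z_j\ra=\e\gamma b+\cO(\e^2)$. The second estimate now follows from \eqref{xi} and $8\sqrt2/24=\gamma$. \qed

\section{The one-dimensional linear problem}\label{aB}

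We prove Lemma \ref{fibre}. On $\R$, the operator $-\partial_x^2-F'(H)$ is nonnegative, its kernel is spanned by $H'$, and its essential spectrum is $[2,\infty)$. So \eqref{coer} holds for a single layer on the line. Take a partition $\sum_{j=0}^N\chi_j^2=1$ of $[0,\infty)$ with $|\chi_j'|\le C/\ell$. For $j\ge1$ let $\chi_j=1$ on $|x-\xi_j|\le\ell/10$ and $\chi_j=0$ on $|x-\xi_j|\geq\ell/5$. On the support of $\chi_j$, $j\geq1$, we have $F'(U)=F'(H_j)+o(1)$. On the support of $\chi_0$ we have $-F'(U)\ge1$. Adding the inequalities for the functions $\chi_j\psi$ gives \eqref{coer}, since the localization errors are $o(1)\|\psi\|_{H^1}^2$.

The Lax--Milgram theorem on $\{\la\psi,Z\ra=0\}$ now gives a unique solution of $L_0\psi=f-a\cdot Z$, $\psi_x(0)=0$, and $\|\psi\|_{H^2}+|a|\le C\|f\|_{L^2}$. A derivative $\partial\psi$ in a parameter solves an equation of the same form, with $\la\partial\psi,Z\ra=-\la\psi,\partial Z\ra$. By induction, all such derivatives are $O(\e^\alpha\ell^C)$ in $H^2$. The decay in $x$ and the bounds on higher $x$-derivatives follow from
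$$\psi_{xx}-2\psi=f-a\cdot Z-3(1-U^2)\psi,\qquad 1-U^2=\cO(1).$$
Finally, pairing the equation with $Z$ and using \eqref{dZ} gives $a=\gamma^{-1}\la f,Z\ra+\cO(\e^{\alpha+1})$. \qed

\begin{thebibliography}{99}
\bibitem{AAR} G. Andrews, R. Askey and R. Roy, \emph{Special Functions}, Cambridge University Press, 1999.
\bibitem{Co} R. Coleman, On the Galois groups of the exponential Taylor polynomials, \emph{Enseign. Math.} 33 (1987), 183--189.
\bibitem{DKW} M. del Pino, M. Kowalczyk and J. Wei, The Toda system and clustering interfaces in the Allen--Cahn equation, \emph{Arch. Ration. Mech. Anal.} 190 (2008), 141--187.
\bibitem{DKWY} M. del Pino, M. Kowalczyk, J. Wei and J. Yang, Interface foliation near minimal submanifolds in Riemannian manifolds with positive Ricci curvature, \emph{Geom. Funct. Anal.} 20 (2010), 918--957.
\bibitem{DG} Z. Du and C. Gui, Interior layers for an inhomogeneous Allen--Cahn equation, \emph{J. Differential Equations} 249 (2010), 215--239.
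\bibitem{DWY} L. Duan, S. Wei and J. Yang, Clustering of boundary interfaces for an inhomogeneous Allen--Cahn equation on a smooth bounded domain, arXiv:2006.09010.
\bibitem{Ha} F. Hajir, On the Galois group of generalized Laguerre polynomials, \emph{J. Th\'eor. Nombres Bordeaux} 17 (2005), 517--525.
\bibitem{HK} A. Henrici and T. Kappeler, Birkhoff normal form for the periodic Toda lattice, arXiv:nlin/0609045.
\bibitem{HP} G. Henry and J. Petean, Interface foliation near a minimal isoparametric hypersurface for the Allen--Cahn equation, arXiv:2609.05715.
\bibitem{LPS} M. Li, D. Parise and L. Sarnataro, Boundary behaviour of stable Allen--Cahn limit-interfaces in Riemannian manifolds, arXiv:2610.04833.
\bibitem{MM} A. Malchiodi and M. Montenegro, Multidimensional boundary layers for a singularly perturbed Neumann problem, \emph{Duke Math. J.} 124 (2004), 105--143.
\bibitem{MNW} A. Malchiodi, W.-M. Ni and J. Wei, Boundary-clustered interfaces for the Allen--Cahn equation, \emph{Pacific J. Math.} 229 (2007), 447--468.
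\bibitem{MW} A. Malchiodi and J. Wei, Boundary interface for the Allen--Cahn equation, \emph{J. Fixed Point Theory Appl.} 1 (2007), 305--336.
\bibitem{Na} K. Nakashima, Multi-layered stationary solutions for a spatially inhomogeneous Allen--Cahn equation, \emph{J. Differential Equations} 191 (2003), 234--276.
\bibitem{PP} M. Procesi and C. Procesi, A normal form for the Schr\"odinger equation with analytic non-linearities, \emph{Comm. Math. Phys.} 312 (2012), 501--557.
\bibitem{Sch} W. M. Schmidt, Simultaneous approximation to algebraic numbers by rationals, \emph{Acta Math.} 125 (1970), 189--201.
\bibitem{Schur} I. Schur, Einige S\"atze \"uber Primzahlen mit Anwendungen auf Irreduzibilit\"atsfragen I, \emph{Sitzungsber. Preuss. Akad. Wiss., Phys.-Math. Kl.} (1929), 125--136.
\bibitem{Wi} H. Wielandt, \emph{Finite Permutation Groups}, Academic Press, 1964.
\bibitem{YY} J. Yang and X. Yang, Clustered interior phase transition layers for an inhomogeneous Allen--Cahn equation in higher dimensional domains, \emph{Commun. Pure Appl. Anal.} 12 (2013), 303--340.
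\end{thebibliography}
\end{document}
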